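\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\title{A short proof of Persson's Theorem for the $p-$Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{35P30, 47J10, 49R05}
\keywords{$p-$Laplacian, essential spectrum, Persson's Theorem, Palais-Smale sequences.}

\begin{document}

\begin{abstract}
Brasco, Briani and Franzina have shown that the variational essential spectrum of the Dirichlet $p-$Laplacian on an arbitrary open set begins at the $L^p$ Poincar\'e constant at infinity. We give a one-page proof of their theorem. The point is that almost optimal functions for the Poincar\'e inequality outside large balls already form a Palais-Smale sequence on the whole set. The proof uses only a cut-off function and the first order Taylor formula for $z\mapsto|z|^p$.
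\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Persson's formula}
Let $\Omega\subseteq\mathbb{R}^N$ be an open set and let $1<p<\infty$. The best constant in the $L^p$ Poincar\'e inequality on $\Omega$ is
\[
\lambda_p(\Omega)=\inf_{\varphi\in C^\infty_0(\Omega)}\left\{\int_\Omega|\nabla\varphi|^p\,dx\,:\,\int_\Omega|\varphi|^p\,dx=1\right\}.
\]
Here and below $\inf\emptyset=+\infty$, so that $\lambda_p(\emptyset)=+\infty$. Removing larger and larger balls $B_R$ centered at the origin, one obtains the {\it Poincar\'e constant at infinity}
\[
\mathcal{E}_p(\Omega)=\sup_{R>0}\lambda_p(\Omega\setminus\overline{B_R})\in[0,+\infty].
\]
By a theorem which goes back to Persson \cite{Pe} (see also \cite[Chapter 14]{HS}), the essential spectrum of the Dirichlet-Laplacian on $\Omega$ begins at $\mathcal{E}_2(\Omega)$.

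\subsection{Goal of the paper}
For $p\not=2$, Brasco, Briani and Prinari \cite{BBP_low} proved that the Ljusternik-Schnirelmann levels lying below $\mathcal{E}_p(\Omega)$ are eigenvalues of the Dirichlet $p-$Laplacian. Soon afterwards, Brasco, Briani and Franzina \cite{BBF} defined an essential spectrum for this operator, checked that it is the classical one when $p=2$, and extended Persson's formula to every $p$. Their proof is the only one we know of. The aim of this note is to give a much simpler one.

\subsection{Main result}
We denote by $W^{1,p}_0(\Omega)$ the closure of $C^\infty_0(\Omega)$ in $W^{1,p}(\Omega)$, with norm
\[
\|\varphi\|_{W^{1,p}(\Omega)}=\left(\int_\Omega|\varphi|^p\,dx+\int_\Omega|\nabla\varphi|^p\,dx\right)^\frac{1}{p},
\]
and by $W^{-1,p'}(\Omega)$ its dual, where $p'=p/(p-1)$. For $u\in W^{1,p}_0(\Omega)$ and $\lambda\in\mathbb{R}$, the functional $-\Delta_p u-\lambda\,|u|^{p-2}\,u\in W^{-1,p'}(\Omega)$ acts by
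\[
\big\langle-\Delta_p u-\lambda\,|u|^{p-2}\,u,\varphi\big\rangle=\int_\Omega\langle|\nabla u|^{p-2}\,\nabla u,\nabla\varphi\rangle\,dx-\lambda\int_\Omega|u|^{p-2}\,u\,\varphi\,dx.
\]
As usual, $|z|^{p-2}\,z$ is understood to vanish at $z=0$. The following notions are those of \cite{BBF}.

\begin{defi}
\label{defi:PS}
A {\it singular constrained Palais-Smale sequence at the level $\lambda\in\mathbb{R}$} is a sequence $\{u_n\}_{n\ge1}\subseteq W^{1,p}_0(\Omega)$ such that $\|u_n\|_{L^p(\Omega)}=1$ for all $n$ and, as $n\to\infty$,
\begin{enumerate}
\item[(a)] $\|\nabla u_n\|^p_{L^p(\Omega)}\to\lambda$;
\vskip.1cm
\item[(b)] $\|u_n\|_{L^p(\Omega\cap B_R)}\to0$, for each $R>0$;
\vskip.1cm
\item[(c)] $-\Delta_p u_n-\lambda\,|u_n|^{p-2}\,u_n\to0$ in the norm of $W^{-1,p'}(\Omega)$.
\end{enumerate}
The levels at which such a sequence exists form the {\it variational essential spectrum} $\mathfrak{S}_{{\rm ess},p}(\Omega)$.
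\end{defi}

\begin{main}[Brasco-Briani-Franzina]
For every exponent $1<p<\infty$ and every open set $\Omega\subseteq\mathbb{R}^N$,
\[
\inf\mathfrak{S}_{{\rm ess},p}(\Omega)=\mathcal{E}_p(\Omega),
\]
and the infimum is attained whenever it is finite.
\end{main}

\subsection{Some comments on the proof}
The main task is to find a sequence satisfying (c) at the level $\mathcal{E}_p(\Omega)$. In \cite{BBF}, this sequence consists of ground states of auxiliary operators with two potentials, a repulsive one and a confining one. The ground states are found through a compact embedding for a weighted Sobolev space. The potentials are then removed by an induction on weighted energy estimates \cite[Proposition A.1]{BBF}.

We show that no construction is needed: any almost optimal functions $u_n$ for the Poincar\'e inequality outside larger and larger balls will do. Indeed, the action of $-\Delta_p u_n-\lambda\,|u_n|^{p-2}\,u_n$ on a test function depends only on the values of the latter near the support of $u_n$. We may therefore cut the test function off, so that it also vanishes on a large ball. The Poincar\'e inequality outside this ball applies to the resulting variations of $u_n$, and it is almost an equality at $u_n$. This forces the first variation to be small. The argument involves no compactness theorem and no auxiliary minimization problem.

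\begin{oss}
The individual ingredients are familiar. The cut-off argument for the lower bound is the standard one from the linear theory; for general $p$, a related statement is \cite[Lemma 2.3]{BBF}, which comes from \cite[Lemma A.1]{BBP_per}. Almost optimal functions outside large balls appear in linear proofs of Persson's formula (see for example \cite[Theorem 3.2]{LS}) and in \cite[Section 2.2]{BBP_low}. They also occur in the proof of \cite[Lemma 3.2]{BBF}, but only as competitors for the auxiliary ground states. Finally, that almost minimizers are almost critical when the derivative is uniformly continuous is the usual descent estimate of optimization, see for example \cite[Section 1.2.3]{Ne}. It is an elementary substitute for Ekeland's principle \cite{Ek}. Our contribution is the observation that this estimate, applied to truncated test functions, gives (c) on the whole of $\Omega$.
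\end{oss}

\subsection{Plan of the paper}
Section \ref{sec:2} introduces the cut-off function and the Taylor formula, and Section \ref{sec:3} proves the Main Theorem. Section \ref{sec:4} is a complement, not used in that proof: it recovers an additional property of the sequence built in \cite{BBF}.

\section{Preliminaries}
\label{sec:2}

From now on $p$ and $\Omega$ are fixed, and we abbreviate
\[
\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)},\qquad \Omega_R=\Omega\setminus\overline{B_R},\qquad \mu_R=\lambda_p(\Omega_R),\qquad \mathcal{E}=\mathcal{E}_p(\Omega).
\]
Since the sets $\Omega_R$ decrease, $\mu_R$ is non-decreasing in $R$ and tends to $\mathcal{E}$ as $R\to+\infty$.

For each $R>0$, we fix $\eta_R\in C^\infty(\mathbb{R}^N)$ with
\[
0\le\eta_R\le1,\qquad \eta_R=0\ \text{on}\ B_{R+1/2},\qquad \eta_R=1\ \text{outside}\ B_{R+2},\qquad |\nabla\eta_R|\le1.
\]
If $\varphi\in C^\infty_0(\Omega)$, then $\eta_R\,\varphi$ belongs to $C^\infty_0(\Omega_R)$ and coincides with $\varphi$ on $\Omega_{R+2}$. By the product rule,
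\begin{equation}
\label{cutoff}
\|\nabla(\eta_R\,\varphi)\|_p\le\|\nabla\varphi\|_p+\|\varphi\|_{L^p(\Omega\cap B_{R+2})}.
\end{equation}

\begin{lm}
\label{lm:taylor}
There is a function $\omega:(0,1]\to[0,+\infty)$, with $\omega(t)\to0$ as $t\to0$, such that for all $a,b\in\mathbb{R}^N$ and $0<t\le1$
\[
\Big||a-t\,b|^p-|a|^p+p\,t\,\langle|a|^{p-2}\,a,b\rangle\Big|\le t\,\omega(t)\,\big(|a|^p+|b|^p\big).
\]
In particular, taking multiples of a unit vector, the same holds for $a,b\in\mathbb{R}$.
\end{lm}
\begin{proof}
The function $F(z)=|z|^p$ is $C^1$, since $p>1$. Let $\omega$ be the modulus of continuity of $\nabla F$ on the compact set $\overline{B_2}$. Both sides of the inequality are $p-$homogeneous in $(a,b)$, so we may assume that $|a|^p+|b|^p=1$. Then $|a|,|b|\le1$, and the left-hand side equals
\[
\left|\int_0^t\langle\nabla F(a)-\nabla F(a-s\,b),b\rangle\,ds\right|\le t\,\omega(t).\qedhere
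\]
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:3}

The theorem follows at once from the two lemmas below. Note that when $\mathcal{E}=+\infty$, the first one says that $\mathfrak{S}_{{\rm ess},p}(\Omega)$ is empty.

\begin{lm}
\label{lm:lower}
Every $\lambda\in\mathfrak{S}_{{\rm ess},p}(\Omega)$ satisfies $\lambda\ge\mathcal{E}$.
\end{lm}
\begin{proof}
Fix $R>0$ and a real number $0\le\mu\le\mu_R$. For $\varphi\in C^\infty_0(\Omega)$, the definition of $\mu_R$ and \eqref{cutoff} give
\[
\mu^\frac{1}{p}\,\Big(\|\varphi\|_p-\|\varphi\|_{L^p(\Omega\cap B_{R+2})}\Big)\le\mu^\frac{1}{p}\,\|\eta_R\,\varphi\|_p\le\|\nabla(\eta_R\,\varphi)\|_p\le\|\nabla\varphi\|_p+\|\varphi\|_{L^p(\Omega\cap B_{R+2})}.
\]
By density, the inequality between the first and the last term holds for all $\varphi\in W^{1,p}_0(\Omega)$. We apply it along a singular constrained Palais-Smale sequence at the level $\lambda$. In the limit, (a) and (b) give $\mu\le\lambda$. As $\mu$ and $R$ are arbitrary, $\mathcal{E}\le\lambda$.
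\end{proof}

\begin{lm}
\label{lm:upper}
If $\mathcal{E}<+\infty$, then $\mathcal{E}\in\mathfrak{S}_{{\rm ess},p}(\Omega)$.
\end{lm}
\begin{proof}
Since $\mu_{n+2}\to\mathcal{E}<+\infty$, there are functions
\[
u_n\in C^\infty_0(\Omega_{n+2})\qquad\text{with}\qquad\|u_n\|_p=1\qquad\text{and}\qquad\lim_{n\to\infty}\|\nabla u_n\|_p^p=\mathcal{E}.
\]
Any such sequence satisfies (a) and (b) at the level $\mathcal{E}$. We show that it satisfies (c), too. Set
\[
Q_n(w)=\|\nabla w\|_p^p-\mu_n\,\|w\|_p^p\qquad\text{and}\qquad h_n=-\Delta_p u_n-\mu_n\,|u_n|^{p-2}\,u_n.
\]
Then $Q_n\ge0$ on $C^\infty_0(\Omega_n)$ by the definition of $\mu_n$, and $Q_n(u_n)\to0$ because $\mu_n\to\mathcal{E}$.

Let $\varphi\in C^\infty_0(\Omega)$ with $\|\varphi\|_{W^{1,p}(\Omega)}\le1$, and put $\psi=\eta_n\,\varphi\in C^\infty_0(\Omega_n)$. We have $\|\psi\|_p\le1$ and, by \eqref{cutoff}, $\|\nabla\psi\|_p\le2$. Moreover, $\psi=\varphi$ on the open set $\Omega_{n+2}$, which contains the support of $u_n$. Hence
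\[
\langle h_n,\psi\rangle=\langle h_n,\varphi\rangle.
\]
For $0<t\le1$, the function $u_n-t\,\psi$ belongs to $C^\infty_0(\Omega_n)$. Applying Lemma \ref{lm:taylor} to both integrands in $Q_n$, we get
\[
\begin{split}
0\le Q_n(u_n-t\,\psi)&\le Q_n(u_n)-p\,t\,\langle h_n,\psi\rangle+t\,\omega(t)\,\Big(\|\nabla u_n\|_p^p+\|\nabla\psi\|_p^p+\mu_n\,\big(1+\|\psi\|_p^p\big)\Big)\\
&\le Q_n(u_n)-p\,t\,\langle h_n,\varphi\rangle+C\,t\,\omega(t),
\end{split}
\]
where $C=\sup_k\|\nabla u_k\|_p^p+2^p+2\,\mathcal{E}$ does not depend on $n$, $t$ or $\varphi$. We divide by $t$ and take the supremum over $\varphi$. Since $C^\infty_0(\Omega)$ is dense in $W^{1,p}_0(\Omega)$, this gives
\[
p\,\|h_n\|_{W^{-1,p'}(\Omega)}\le\frac{Q_n(u_n)}{t}+C\,\omega(t).
\]
Letting first $n\to\infty$ and then $t\to0$, we find that $h_n\to0$ in $W^{-1,p'}(\Omega)$. Finally, H\"older's inequality and $\|u_n\|_p=1$ yield
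\[
\Big\|-\Delta_p u_n-\mathcal{E}\,|u_n|^{p-2}\,u_n\Big\|_{W^{-1,p'}(\Omega)}\le\|h_n\|_{W^{-1,p'}(\Omega)}+(\mathcal{E}-\mu_n)\to0,
\]
which is (c).
\end{proof}

\begin{oss}
For $p=2$, Lemma \ref{lm:taylor} is not needed. The Cauchy-Schwarz inequality for the non-negative quadratic form $Q_n$ gives directly
\[
|\langle h_n,\varphi\rangle|=|\langle h_n,\psi\rangle|\le\sqrt{Q_n(u_n)\,Q_n(\psi)}\le2\,\sqrt{Q_n(u_n)}.
\]
\end{oss}

\section{A complement: convergence in $L^{p'}$}
\label{sec:4}

It is pointed out in \cite[Remark 3.3]{BBF} that the sequence constructed there satisfies (c) even in the norm of $L^{p'}(\Omega)$. This is not part of the Main Theorem, but it can be arranged afterwards, at every level. The proof adapts to all $p$ the ``Weyl correction'' given for $p=2$ in \cite[Lemma 4.1]{BBF}.

\begin{prop}
For every $\lambda\in\mathfrak{S}_{{\rm ess},p}(\Omega)$, there is a singular constrained Palais-Smale sequence at the level $\lambda$ for which the convergence in {\rm (c)} takes place in $L^{p'}(\Omega)$.
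\end{prop}
\begin{proof}
Write $\|\cdot\|$ for the norm of $W^{1,p}_0(\Omega)$, which is uniformly convex by Clarkson's inequalities. Set $J(w)=-\Delta_p w+|w|^{p-2}\,w$, so that
\[
\langle J(w),w\rangle=\|w\|^p\qquad\text{and}\qquad\|J(w)\|_{W^{-1,p'}(\Omega)}=\|w\|^{p-1}.
\]
Let $\{u_n\}_{n\ge1}$ be as in Definition \ref{defi:PS}. Let $v_n\in W^{1,p}_0(\Omega)$ minimize the continuous, convex and coercive functional
\[
v\mapsto\frac{1}{p}\,\|v\|^p-(1+\lambda)\int_\Omega|u_n|^{p-2}\,u_n\,v\,dx.
\]
Then $J(v_n)=(1+\lambda)\,|u_n|^{p-2}\,u_n\not=0$, and (c) says that $J(u_n)-J(v_n)\to0$ in $W^{-1,p'}(\Omega)$. As $\|u_n\|\to m:=(1+\lambda)^{1/p}$, it follows that $\|v_n\|\to m$ and that
\[
\|u_n\|^{p-1}\,\|u_n+v_n\|\ge\langle J(u_n),u_n+v_n\rangle=\|u_n\|^p+\|v_n\|^p+\langle J(u_n)-J(v_n),v_n\rangle\to2\,m^p.
\]
Thus $\|u_n+v_n\|\to2\,m$, and uniform convexity gives $\|u_n-v_n\|\to0$. The map $w\mapsto|w|^{p-2}\,w$ is uniformly continuous from bounded subsets of $L^p(\Omega)$ to $L^{p'}(\Omega)$. Therefore
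\[
-\Delta_p v_n-\lambda\,|v_n|^{p-2}\,v_n=(1+\lambda)\,\big(|u_n|^{p-2}\,u_n-|v_n|^{p-2}\,v_n\big)\to0\qquad\text{in}\ L^{p'}(\Omega).
\]
Since $\|v_n\|_p\to1$, the functions $v_n/\|v_n\|_p$ have this property too, and they inherit (a) and (b) from $u_n$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBF} L. Brasco, L. Briani, G. Franzina, Essential spectrum for the $p-$Laplacian, preprint (2026), {\tt https://arxiv.org/abs/2605.20488}

\bibitem{BBP_low} L. Brasco, L. Briani, F. Prinari, Low eigenvalues of the $p-$Laplacian in general open sets, preprint (2026), {\tt https://arxiv.org/abs/2602.21118}

\bibitem{BBP_per} L. Brasco, L. Briani, F. Prinari, Extremals for sharp Poincar\'e-Sobolev inequalities: periodically perforated sets and beyond, preprint (2025), {\tt https://arxiv.org/abs/2511.20260}

\bibitem{Ek} I. Ekeland, On the variational principle, J. Math. Anal. Appl., {\bf 47} (1974), 324--353.

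\bibitem{HS} P. D. Hislop, I. M. Sigal, {\it Introduction to spectral theory. With applications to Schr\"odinger operators}, Appl. Math. Sci., {\bf 113}. Springer-Verlag, New York, 1996.

\bibitem{LS} D. Lenz, P. Stollmann, On the decomposition principle and a Persson type theorem for general regular Dirichlet forms (2017), {\tt https://arxiv.org/abs/1705.10398}

\bibitem{Ne} Yu. Nesterov, {\it Introductory lectures on convex optimization. A basic course}, Applied Optimization, {\bf 87}. Kluwer Academic Publishers, Boston, 2004.

\bibitem{Pe} A. Persson, Bounds for the discrete part of the spectrum of a semi-bounded Schr\"odinger operator, Math. Scand., {\bf 8} (1960), 143--153.

\end{thebibliography}
\end{document}
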